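\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SP}{\mathsf{SP}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bsem}[1]{\llbracket #1\rrbracket_{\mathsf{B}}}
\newcommand{\down}{{\downarrow}}
\newcommand{\mset}[1]{\{\!|#1|\!\}}
\newcommand{\spl}[1]{\rightarrowtail_{#1}}
\newcommand{\stc}{\mathrm{sc}}

\title{Derivatives, Exchange and Replication\\
{\Large A Kleene Theorem for Full Concurrent Kleene Algebra, with Optimal Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleene theorems for Concurrent Kleene Algebra (CKA) are known when either the exchange law or the parallel star is left out.
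We prove one that includes both.
The operational model is a finite automaton with replication, which is run through a pomset automaton of derivatives.
For every nesting depth of the parallel star, we determine how many states a pomset automaton needs in the worst case, and show that the derivatives attain this bound.
Without parallel star, exponentially many states are necessary and sufficient.
With it, no finite pomset automaton exists in general, and the number of states grows polynomially with the input at depth one and subexponentially beyond.
Finally, we show that the equational theory of CKA with parallel star is undecidable, and that closed pomset languages are not its free model.
\end{abstract}

\section{Introduction}

Concurrent Kleene Algebra (CKA)~\cite{HMSW} extends Kleene Algebra with a parallel composition.
Two further ingredients come with this operator.
The \emph{exchange law} $(e\parallel f)\cdot(g\parallel h)\le(e\cdot g)\parallel(f\cdot h)$ allows threads to be interleaved, and the \emph{parallel star} $e^\dagger$ runs any number of copies of $e$ side by side.

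Kapp\'e, Brunet, Luttik, Silva and Zanasi~\cite{K17} proved a Kleene theorem for the fragment that has neither ingredient: its expressions denote exactly the languages of finite fork-acyclic \emph{pomset automata}.
They proposed adding both as the route to CKA itself.
Each has since been added separately, the parallel star in~\cite{K19} and the exchange law in~\cite{K18,LS}.
To our knowledge, the combination has remained open.

\medskip
We give a Kleene theorem for the combination (Theorem~\ref{thm:kleene}).
Its automata are finite and have edges that replicate a thread.
They read a pomset by way of an ordinary pomset automaton, whose states are derivatives in the spirit of Brzozowski~\cite{Brz} and Antimirov~\cite{Ant}.
The main work is to show that derivatives of a very restricted shape are enough.

This yields sharp bounds.
Let $e$ have size $n$, and let $d$ be the nesting depth of $\dagger$ in $e$.
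The table gives the number of states that suffice to handle all pomsets with at most $N$ events.
\begin{center}
\begin{tabular}{lll}
depth & states & sense in which this is optimal\\\hline
$d=0$ & $2^{O(n)}$, for all $N$ at once & $2^{\Omega(n)}$ can be necessary\\
$d=1$ & $N^{O(1)}$ & no fixed degree works for all $e$\\
$d=2$ & $2^{O(N^{1-\varepsilon})}$ for some $\varepsilon>0$ & no fixed $\varepsilon$ works for all $e$\\
$d\ge3$ & $2^{O(N/(\log^{(d-2)}N)^{\varepsilon})}$ for some $\varepsilon>0$ & no fixed $\varepsilon$ works for all $e$
\end{tabular}
\end{center}
Here $\log^{(k)}$ is the $k$-fold logarithm.
The first row makes the Kleene theorem of~\cite{K18} quantitative; we also show that eliminating the exchange law from such an expression costs exactly a double exponential.
The other rows show that a Kleene theorem for full CKA with \emph{finite} pomset automata is false, and measure by how much.

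The theorem of~\cite{K17} was meant as a step towards the free CKA.
Without parallel star, the free model consists of pomset languages closed under subsumption~\cite{K18,LS}.
Laurence and Struth~\cite{LS} left the case with parallel star open.
We answer it negatively, and show that provability from the axioms is undecidable (Theorem~\ref{thm:free}).

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:automata} defines the automata.
Sections~\ref{sec:e2a} and~\ref{sec:a2e} contain the two directions of the Kleene theorem.
Section~\ref{sec:bounds} proves the bounds, and Section~\ref{sec:free} treats the free model.
We compare with earlier work in Section~\ref{sec:discussion} and list open questions in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Sigma$ is a finite alphabet and logarithms have base two.
Multisets are written $\mset{\dots}$, and $\binom Q2$ is the set of two-element multisets over $Q$.

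\subsection{Pomsets}

A \emph{pomset} is a finite labelled partial order, taken up to isomorphism.
Its elements are \emph{events}, $|U|$ is the number of events of $U$, and the \emph{width} of $U$ is the size of its largest antichain.
We write $1$ for the empty pomset, and identify words with totally ordered pomsets.
The composition $U\parallel V$ is the disjoint union of $U$ and $V$, while $U\cdot V$, or $UV$, also places all of $U$ before all of $V$.
The symbol $\odot$ stands for either composition, and $\cdot$ binds more tightly than $\parallel$.

The \emph{series-parallel} pomsets $\SP(\Sigma)$ are those generated from $1$ and the letters by the two compositions.
All pomsets below are series-parallel.
A \emph{restriction} of $U$ is the pomset induced on a subset of its events.
Restrictions are series-parallel, and a restriction of $V\odot W$ has the form $V'\odot W'$ for restrictions $V'$ of $V$ and $W'$ of $W$.

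A \emph{prime} is a letter or a parallel composition of two non-empty pomsets.
Every pomset is a sequential composition of primes in exactly one way~\cite{Gis}.
This has the following immediate consequence.

\begin{lemma}\label{lem:levi}
Let $V$ and $W$ be non-empty.
\begin{enumerate}
\item If $VW=U_1\cdots U_k$, then some non-empty $U_h$ can be written as $V'W'$ with $V=U_1\cdots U_{h-1}V'$ and $W=W'U_{h+1}\cdots U_k$. We say that the \emph{cut falls in} $U_h$.
\item If $V\parallel W=U_1\cdots U_k$, then all but one of the $U_h$ are empty.
\end{enumerate}
\end{lemma}

\subsection{Closed languages}

Both compositions extend pointwise to languages, that is, to sets of pomsets.
We write $L^*$ and $L^\dagger$ for the sets of finite sequential and finite parallel compositions of members of $L$, including $1$.

We write $U\sqsubseteq V$ when $U$ can be obtained from $V$ by adding order.
The \emph{closure} of $L$ is $L\down=\{U\in\SP(\Sigma):U\sqsubseteq V\text{ for some }V\in L\}$, and $L$ is \emph{closed} if $L=L\down$.
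Put $K\otimes L=(K\parallel L)\down$ and $L^\otimes=(L^\dagger)\down$.

\begin{lemma}\label{lem:closure}
Closure commutes with $\cup$, $\cdot$ and $*$, and we have $(K\parallel L)\down=K\down\otimes L\down$ and $(L^\dagger)\down=(L\down)^\otimes$.
Suppose $K$ and $L$ are closed.
Then $U\in K\otimes L$ if and only if the events of $U$ can be divided into two possibly empty parts that induce a member of $K$ and a member of $L$.
Likewise, $U\in L^\otimes$ if and only if they can be divided into parts that all induce members of $L$.
\end{lemma}
\begin{proof}
By the definition of $\sqsubseteq$, we have $U\sqsubseteq VW$ exactly when $U=V'W'$ with $V'\sqsubseteq V$ and $W'\sqsubseteq W$.
Also, $U\sqsubseteq V\parallel W$ exactly when $U$ can be divided into two parts inducing $V'\sqsubseteq V$ and $W'\sqsubseteq W$.
All claims follow.
\end{proof}

\subsection{Expressions}

\begin{definition}
\emph{Expressions} are generated by
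\[e,f::=0\mid1\mid a\in\Sigma\mid e+f\mid e\cdot f\mid e\parallel f\mid e^*\mid e^\dagger.\]
The language $\bsem e$ is obtained by reading $0$ as $\emptyset$, $1$ as $\{1\}$, $a$ as $\{a\}$, $+$ as union, and the other operators as above.
The \emph{CKA semantics} of $e$ is $\sem e=\bsem e\down$.
The \emph{size} of $e$ is the number of nodes in its syntax tree, and its \emph{depth} is the largest number of nested occurrences of $\dagger$.
An expression without $\parallel$ and $\dagger$ is \emph{rational}.
\end{definition}

The theorem of~\cite{K17} concerns $\bsem e$ for $e$ of depth zero.
We study $\sem e$ for arbitrary $e$.
For example, the expression
\[\mathsf{server}=\bigl(\mathsf{open}\cdot(\mathsf{ask}\cdot\mathsf{reply})^\dagger\cdot\mathsf{close}\bigr)^\dagger\]
has depth two.
It describes any number of sessions, each of which handles any number of requests.

\section{Automata}\label{sec:automata}

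\subsection{Pomset automata}

We use the automata of~\cite{K17}, but allow transition relations in place of functions.

\begin{definition}
A \emph{pomset automaton (PA)} is a tuple $A=\langle Q,\delta,\gamma,F\rangle$ with $F\subseteq Q$, $\delta\subseteq Q\times\Sigma\times Q$ and $\gamma\subseteq Q\times\binom Q2\times Q$.
The languages $L_A(q)$ are the least sets such that
\begin{itemize}
\item $1\in L_A(q)$ if $q\in F$;
\item $aW\in L_A(q)$ if $(q,a,q')\in\delta$ and $W\in L_A(q')$;
\item $(V_1\parallel V_2)W\in L_A(q)$ if $(q,\mset{r_1,r_2},q')\in\gamma$, $W\in L_A(q')$, and $V_h\in L_A(r_h)\setminus\{1\}$ for $h=1,2$.
\end{itemize}
We say that $A$ \emph{accepts} each $L_A(q)$.
It is \emph{fork-acyclic} if there is a \emph{rank} function $Q\to\mathbb N$ that does not increase along transitions, and that ranks $r_1$ and $r_2$ strictly below $q$ whenever $(q,\mset{r_1,r_2},q')\in\gamma$.
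It is \emph{functional} if $\delta$ and $\gamma$ are partial functions of their first two arguments.
\end{definition}

Adding a sink state to a functional PA gives a PA in the exact sense of~\cite{K17}.
The usual subset construction brings us back to that model.

\begin{lemma}\label{lem:subset}
Every language accepted by a PA with $m$ states is accepted by a functional PA with at most $2^m$ states.
The latter is fork-acyclic if the former is.
\end{lemma}
\begin{proof}
Take the non-empty sets of states, and let a set be accepting if it meets $F$.
From $P$, reading $a$ leads to the set of all $a$-successors of members of $P$.
Forking into $\mset{\{r_1\},\{r_2\}}$ leads to the set of all $q'$ with $(q,\mset{r_1,r_2},q')\in\gamma$ for some $q\in P$.
Transitions to $\emptyset$ are omitted, and there are no other forks.
By induction on the size of the pomset, $P$ accepts $\bigcup_{q\in P}L_A(q)$.
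Give $P$ the largest rank of its members.
\end{proof}

Our lower bounds rest on the fact that only a state can cross a sequential cut.

\begin{lemma}\label{lem:cut}
If $VW\in L_A(q)$, there is a state $q'$ with $W\in L_A(q')$ and $\{V\}\cdot L_A(q')\subseteq L_A(q)$.
\end{lemma}
\begin{proof}
Each transition consumes exactly the first prime of its input, so this follows by induction on the number of primes in $V$.
\end{proof}

A word $a^kb^l$ lies in $\sem{(ab)^\dagger}$ only when $k=l$.
By Lemma~\ref{lem:cut}, no finite PA accepts this language.
We therefore need a finite way of presenting infinite PAs.

\subsection{Replicating automata}

\begin{definition}
A \emph{replicating automaton (RA)} consists of a finite set $Q$ of states, a state $\top$ without outgoing edges, and finitely many edges $p\xrightarrow{\ell}q$.
A label $\ell$ is $1$, a letter, $r\parallel s$ or $r^\dagger$, where $r,s\in Q$.
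The RA is \emph{fork-acyclic} if there is a rank function $Q\to\mathbb N$ that does not increase along edges, and that ranks the states in the label of an edge strictly below its source.
\end{definition}

An edge labelled $r\parallel s$ starts threads at $r$ and $s$, and one labelled $r^\dagger$ starts any number of threads at $r$.
The edge is completed once these threads have reached $\top$.

Fix a fork-acyclic RA.
Let $T(r)$ consist of $\top$ and the states reachable from $r$ along edges, including $r$.
Let $\Lambda(r)$ be the set of labels on edges leaving $T(r)$.
The states named in $\Lambda(r)$ have smaller rank than $r$.
Hence we may argue by \emph{induction on nesting}, in which a state $r$ comes after the labels in $\Lambda(r)$, and a label comes after the states it names.
For instance, we define \emph{depth} by
\[d(1)=d(a)=0,\qquad d(r\parallel s)=\max(d(r),d(s)),\qquad d(r^\dagger)=d(r)+1,\qquad d(r)=\max\bigl(\{0\}\cup d(\Lambda(r))\bigr).\]

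\begin{definition}
The \emph{atoms} are the letters and the symbols $[p,q]$ and $r^\dagger$, for $p,q,r\in Q$.
A \emph{configuration} is a series-parallel pomset over the atoms.
We abbreviate $[r,\top]$ to $[r]$, and regard labels as configurations by reading $r\parallel s$ as $[r]\parallel[s]$.
The \emph{unfoldings} are
\[[p,p]\Rightarrow1,\qquad[p,q]\Rightarrow[p,t]\cdot\ell\cdot[t',q]\ \text{ for each edge }t\xrightarrow{\ell}t',\qquad r^\dagger\Rightarrow1,\qquad r^\dagger\Rightarrow[r]\parallel r^\dagger.\]
We write $X\Rightarrow^*X'$ if $X'$ arises from $X$ by repeatedly replacing an occurrence of an atom by one of its unfoldings.
The \emph{denotation} of $X$ is $\sem X=\{U\in\SP(\Sigma):X\Rightarrow^*U\}\down$.
\end{definition}

The atom $[p,q]$ is the task of moving from $p$ to $q$, and a configuration is a partially ordered collection of tasks.

\begin{lemma}\label{lem:denot}
We have $\sem{XY}=\sem X\cdot\sem Y$, $\sem{X\parallel Y}=\sem X\otimes\sem Y$ and $\sem{r^\dagger}=\sem{[r]}^\otimes$.
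Moreover, $\sem{[p,q]}$ is the union of $\sem{\ell_1}\cdots\sem{\ell_k}$ over all paths from $p$ to $q$, where $\ell_1,\dots,\ell_k$ are the labels of the path and $k\ge0$.
\end{lemma}
\begin{proof}
Different occurrences of atoms unfold independently.
Hence, before closure, the equations hold with $\parallel$ and $\dagger$ in place of $\otimes$.
For $r^\dagger$ and $[p,q]$, one inclusion is by induction on the number of unfoldings, and the other is by induction on the number of copies or the length of the path.
Now apply Lemma~\ref{lem:closure}.
\end{proof}

\subsection{The derivative automaton}

A derivative of a configuration is obtained by splitting its work in two.

\begin{definition}\label{def:split}
The relations $X\spl\odot(Y,Z)$, for $\odot\in\{\cdot,\parallel\}$, are the least ones satisfying the following rules, in which $\xi$ is an atom.
\begin{mathpar}
1\spl\odot(1,1)\and \xi\spl\odot(\xi,1)\and \xi\spl\odot(1,\xi)\and
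\inferrule*[right=Unf]{\xi\Rightarrow X\\X\spl\odot(Y,Z)}{\xi\spl\odot(Y,Z)}\\
\inferrule*[right=Par]{X_1\spl\odot(Y_1,Z_1)\\X_2\spl\odot(Y_2,Z_2)}{X_1\parallel X_2\spl\odot(Y_1\parallel Y_2,\,Z_1\parallel Z_2)}\and
\inferrule*[right=Seq]{X_1\spl\odot(Y_1,Z_1)\\X_2\spl\odot(Y_2,Z_2)}{X_1X_2\spl\odot(Y_1Y_2,\,Z_1Z_2)}
\end{mathpar}
Rule \textsc{Seq} has the side condition $(Y_1Y_2)\odot(Z_1Z_2)=(Y_1\odot Z_1)(Y_2\odot Z_2)$.
\end{definition}

The side condition holds if both members of one of the pairs $(Y_1,Z_1)$, $(Y_2,Z_2)$, $(Y_1,Y_2)$, $(Z_1,Z_2)$ are $1$.
When $\odot$ is sequential composition, it also holds if $Z_1=1$ or $Y_2=1$.
The sequential instance of \textsc{Par} is the exchange law.

We do not admit every configuration as a state.
A contiguous piece of the work of a thread either lies within one edge, or consists of the end of an edge, a path, and the start of another edge.
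In the next definition, $i=1$ allows the piece to begin inside an edge, and $j=1$ allows it to stop inside one.

\begin{definition}
For $i,j\in\{0,1\}$, the sets $S^{ij}$ of \emph{segments} are defined by induction on nesting.
For labels,
\[S^{ij}(1)=\{1\},\quad S^{ij}(a)=\{1,a\},\quad S^{ij}(r\parallel s)=S^{ij}(r)\parallel S^{ij}(s),\quad S^{ij}(r^\dagger)=\{1,r^\dagger\}\parallel S^{ij}(r)^\dagger.\]
For a state $r$, let $\mathsf L^0=\mathsf R^0=\{1\}$ and
\[\mathsf L^1=\{1\}\cup\bigcup_{\ell\in\Lambda(r)}S^{10}(\ell),\qquad\mathsf M=\{1\}\cup\{[p,q]:p,q\in T(r)\},\qquad\mathsf R^1=\{1\}\cup\bigcup_{\ell\in\Lambda(r)}S^{01}(\ell).\]
Then $S^{ij}(r)=\mathsf L^i\,\mathsf M\,\mathsf R^j$ if $ij=0$, and $S^{11}(r)=\mathsf L^1\,\mathsf M\,\mathsf R^1\cup\bigcup_{\ell\in\Lambda(r)}S^{11}(\ell)$.
\end{definition}

By induction on nesting, each $S^{ij}(x)$ contains $1$, is closed under restriction, and grows with $i$ and $j$.
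Also, $[r]\in S^{00}(r)$ and $\ell\in S^{00}(\ell)$.
We use these facts freely.

\begin{definition}
Let $r\in Q$ and $1\le N\le\infty$.
The \emph{derivative PA} $A_N(r)$ has as states the members of $S^{11}(r)$ with at most $N$ atoms.
With $X,Y,Y_1,Y_2,Z$ ranging over states:
\begin{itemize}
\item $X$ is accepting if $X\spl\cdot(1,1)$;
\item $(X,a,Z)\in\delta$ if $X\spl\cdot(Y,Z)$ and $Y\spl\cdot(a,1)$ for some $Y$;
\item $(X,\mset{Y_1,Y_2},Z)\in\gamma$ if $X\spl\cdot(Y,Z)$ and $Y\spl\parallel(Y_1,Y_2)$ for some $Y$.
\end{itemize}
The language \emph{accepted} by the RA at $r$ is the language of the state $[r]$ in $A_\infty(r)$.
\end{definition}

For example, an RA for $\mathsf{server}$ has the edges
\[r_0\xrightarrow{r_1^\dagger}\top,\qquad r_1\xrightarrow{\mathsf{open}}s\xrightarrow{r_2^\dagger}q\xrightarrow{\mathsf{close}}\top,\qquad r_2\xrightarrow{\mathsf{ask}}p\xrightarrow{\mathsf{reply}}\top.\]
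The segment $([p]\parallel[p])\cdot[q]\parallel[p]\cdot[q]$ records two open sessions, which owe two replies and one reply respectively.

\section{Expressions to automata}\label{sec:e2a}

We first show that every state of the derivative PA accepts its denotation.
After that, translating an expression is straightforward.

\subsection{Splitting}

The rules create no new behaviour.

\begin{lemma}\label{lem:sound}
If $X\spl\odot(Y,Z)$, then $\sem{Y\odot Z}\subseteq\sem X$.
\end{lemma}
\begin{proof}
We use induction on the derivation.
The axioms are trivial, and \textsc{Unf} is sound because $\xi\Rightarrow X$ implies $\sem X\subseteq\sem\xi$.
Rule \textsc{Seq} is sound by its side condition and Lemma~\ref{lem:denot}.
For \textsc{Par}, Lemmas~\ref{lem:closure} and~\ref{lem:denot} give $\sem{(Y_1\parallel Y_2)\odot(Z_1\parallel Z_2)}\subseteq\sem{Y_1\odot Z_1}\otimes\sem{Y_2\odot Z_2}$.
\end{proof}

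For the converse, we begin by discarding the tasks that contribute no event.

\begin{lemma}\label{lem:trim}
Let $U\in\sem X$.
\begin{enumerate}
\item If $|U|\le1$, then $X\spl\odot(U,1)$.
\item There is a restriction $X'$ of $X$ with $U\in\sem{X'}$ and $|X'|\le|U|$, such that $X\spl\odot(X',1)$ and $X\spl\odot(1,X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|U|\le1$ then $X\Rightarrow^*U$.
We show that this implies $X\spl\odot(U,1)$, by induction on the number of unfoldings and then on $|X|$.
If $X$ is a composition of two non-empty configurations, treat them separately and apply \textsc{Par} or \textsc{Seq}.
Otherwise $X$ is $1$ or an atom; use an axiom if there are no unfoldings, and \textsc{Unf} if there are.

The second claim is by induction on $|X|$.
If $|X|\le1$, take $X'=X$ when $U\ne1$; when $U=1$, take $X'=1$ and use the first claim.
If $X$ is a composition of non-empty $X_1$ and $X_2$, divide the events of $U$ between them by Lemmas~\ref{lem:closure} and~\ref{lem:denot}.
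Compose the resulting $X_1'$ and $X_2'$ in the same way, using \textsc{Par} or \textsc{Seq}.
\end{proof}

We call the use of the second claim \emph{trimming}.
The next lemma is the heart of the construction: any decomposition of the input can be followed without leaving the segments, and without using more atoms than events.

\begin{lemma}\label{lem:split}
Let $x$ be a state or a label, let $X\in S^{ij}(x)$, and let $V\odot W\in\sem X$.
There are $Y,Z\in S^{11}(x)$ such that
\[X\spl\odot(Y,Z),\qquad V\in\sem Y,\qquad W\in\sem Z,\qquad|Y|\le|V|,\qquad|Z|\le|W|.\]
If $\odot$ is sequential composition, we can moreover take $Y\in S^{i1}(x)$ and $Z\in S^{1j}(x)$.
\end{lemma}
\begin{proof}
We use induction on nesting.
If $V$ or $W$ is empty, trimming suffices.
So assume that both are non-empty, which excludes $x=1$ and $x\in\Sigma$.
In each case below, $Y$ and $Z$ are assembled from pieces that account for disjoint sets of events, and each piece has at most as many atoms as it has events.
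This gives the size bounds.

\emph{Case $x=r\parallel s$.}
Here $X=X_1\parallel X_2$ with $X_1\in S^{ij}(r)$ and $X_2\in S^{ij}(s)$.
Divide the events of $V\odot W$ into parts $V_h\odot W_h\in\sem{X_h}$, for $h=1,2$.
Induction gives $X_h\spl\odot(Y_h,Z_h)$.
Take $Y=Y_1\parallel Y_2$ and $Z=Z_1\parallel Z_2$, and apply \textsc{Par}.
Lemma~\ref{lem:closure} shows that $V\in\sem Y$ and $W\in\sem Z$.

\emph{Case $x=r^\dagger$.}
Now $X$ is a parallel composition of members of $S^{ij}(r)$ and at most one atom $r^\dagger$.
Divide the events among these components.
Divide the share of $r^\dagger$, if present, further into members of $\sem{[r]}$.
Since $[r]\in S^{ij}(r)$, the induction hypothesis for $r$ applies to every part.
Let $Y$ and $Z$ be the parallel compositions of the results.
To derive $X\spl\odot(Y,Z)$, start from $r^\dagger\spl\odot(1,1)$, add the copies of $[r]$ one at a time by \textsc{Par} and \textsc{Unf}, and add the other components by \textsc{Par}.

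\emph{Case $x=r$.}
If $i=j=1$ and $X\in S^{11}(\ell)$ for some $\ell\in\Lambda(r)$, use the induction hypothesis for $\ell$.
Otherwise $X=\alpha\mu\beta$ with $\alpha\in\mathsf L^i$, $\mu\in\mathsf M$ and $\beta\in\mathsf R^j$.
Write $V\odot W=U_1U_2U_3$ with $U_1\in\sem\alpha$, $U_2\in\sem\mu$ and $U_3\in\sem\beta$.
Suppose first that $\odot$ is sequential composition, and apply Lemma~\ref{lem:levi}.
\begin{itemize}
\item If the cut falls in $U_1$, then $\alpha\ne1$, so $i=1$ and $\alpha\in S^{10}(\ell)$ for some $\ell\in\Lambda(r)$.
Induction gives $\alpha\spl\cdot(Y,\alpha')$ with $Y\in S^{11}(\ell)\subseteq S^{11}(r)$ and $\alpha'\in S^{10}(\ell)$.
Trimming gives $\mu\spl\cdot(1,\mu')$ and $\beta\spl\cdot(1,\beta')$.
By \textsc{Seq} we can take $Z=\alpha'\mu'\beta'\in S^{1j}(r)$.
\item If the cut falls in $U_3$, the argument is symmetric.
\item If the cut falls in $U_2$, then $\mu=[p,q]$.
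By Lemmas~\ref{lem:denot} and~\ref{lem:levi} there is an edge $t\xrightarrow\ell t'$, with $t,t'\in T(r)$, such that $U_2\in\sem{[p,t]}\cdot\sem\ell\cdot\sem{[t',q]}$ and the cut falls in the middle factor.
Induction for $\ell\in S^{00}(\ell)$ gives $\ell\spl\cdot(\beta_1,\alpha_1)$ with $\beta_1\in S^{01}(\ell)$ and $\alpha_1\in S^{10}(\ell)$.
Trimming gives
\[\alpha\spl\cdot(\alpha',1),\qquad[p,t]\spl\cdot(\mu_1,1),\qquad[t',q]\spl\cdot(1,\mu_2),\qquad\beta\spl\cdot(1,\beta').\]
By \textsc{Seq} and \textsc{Unf} we can take $Y=\alpha'\mu_1\beta_1\in S^{i1}(r)$ and $Z=\alpha_1\mu_2\beta'\in S^{1j}(r)$.
\end{itemize}
Now suppose that $\odot$ is parallel composition.
By Lemma~\ref{lem:levi}, one of $U_1,U_2,U_3$ holds all the events.
If it is $U_2$, unfold $\mu$ to $[p,t]\cdot\ell\cdot[t',q]$ such that $\ell$ accounts for all the events.
In every case, a single factor accounts for $V\parallel W$, and it is a segment of some $\ell\in\Lambda(r)$.
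By induction it splits into $Y,Z\in S^{11}(\ell)\subseteq S^{11}(r)$.
The other factors split into $(1,1)$ by Lemma~\ref{lem:trim}, so \textsc{Seq} and \textsc{Unf} complete the derivation.
\end{proof}

\subsection{Correctness of the derivative automaton}

\begin{theorem}\label{thm:correct}
Let $X$ be a state of $A=A_N(r)$.
Then $L_A(X)\subseteq\sem X$, and $L_A(X)$ contains every $U\in\sem X$ with $|U|\le N$.
In particular, the RA accepts $\sem{[r]}$ at $r$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound}, the sets $\sem X$ satisfy the three clauses that define $L_A(X)$.
This gives the inclusion.

For the second claim we use induction on $|U|$.
If $U=1$, then $X$ is accepting by Lemma~\ref{lem:trim}.
Otherwise write $U=VW$ with $V$ prime.
Lemma~\ref{lem:split} gives states $Y$ and $Z$ with $X\spl\cdot(Y,Z)$, $V\in\sem Y$ and $W\in\sem Z$.
By induction, $W\in L_A(Z)$.
If $V$ is a letter $a$, then $Y\spl\cdot(a,1)$ by Lemma~\ref{lem:trim}, so $(X,a,Z)\in\delta$.
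If $V=V_1\parallel V_2$ with $V_1,V_2\ne1$, then Lemma~\ref{lem:split} gives states $Y_1,Y_2$ with $Y\spl\parallel(Y_1,Y_2)$ and $V_h\in\sem{Y_h}$.
Then $(X,\mset{Y_1,Y_2},Z)\in\gamma$, and $V_h\in L_A(Y_h)$ by induction.
Either way, $U\in L_A(X)$.
\end{proof}

Although unfolding can go on indefinitely, the automaton can be built efficiently.

\begin{lemma}\label{lem:compute}
If $A_N(r)$ is finite, then it can be computed, together with the relations $\spl\odot$ on its states, in time polynomial in the size of the RA and the number of states.
\end{lemma}
\begin{proof}
The states can be listed by following their definition and discarding configurations with more than $N$ atoms, since every segment kept along the way is a state.
As the states are closed under restriction, none has more atoms than there are states.
Consider the triples $(X,Y,Z)$ in which $X$ is a state or a restriction of the right-hand side of an unfolding, and $Y$ and $Z$ are states or letters of the RA.
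There are polynomially many.
If the conclusion of a rule is such a triple, then so are its premises.
We can therefore saturate this set under the rules.
Equality of configurations is tested in polynomial time on their decomposition trees.
\end{proof}

\subsection{Translating an expression}

\begin{lemma}\label{lem:thompson}
Let $e$ have size $n$ and depth $d$.
One can construct a fork-acyclic RA with $O(n)$ states and edges, and a state $r_e$ with $d(r_e)\le d$ and $\sem{[r_e]}=\sem e$.
\end{lemma}
\begin{proof}
Regard the outermost subexpressions of the form $f\parallel g$ or $f^\dagger$ as letters.
Apply Thompson's construction~\cite{Tho} to the resulting rational expression, using the label $1$ for silent edges.
Let $r_e$ be the initial state, and join the final state to $\top$ by an edge labelled $1$.
We call this a \emph{component}.
Recursively build fresh components for each such occurrence of $f$ and $g$, and use the labels $r_f\parallel r_g$ and $r_f^\dagger$ for the new letters.
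Give $\top$ rank zero, and give all states of a component one rank, higher than those of the components it names.
Lemmas~\ref{lem:closure} and~\ref{lem:denot} give $\sem{[r_e]}=\sem e$ by induction.
\end{proof}

\section{Automata to expressions}\label{sec:a2e}

With Theorem~\ref{thm:correct} available, the way back reduces to the classical theorem.

\begin{theorem}[Kleene theorem for CKA]\label{thm:kleene}
Let $L$ be a pomset language and $d\in\mathbb N$.
The following are equivalent, and both translations are effective.
\begin{enumerate}
\item $L=\sem e$ for an expression $e$ of depth at most $d$.
\item $L$ is accepted by a fork-acyclic RA at a state of depth at most $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second by Lemma~\ref{lem:thompson} and Theorem~\ref{thm:correct}.

Conversely, by Theorem~\ref{thm:correct} it suffices to find, for each state $r$, an expression $e_r$ of depth at most $d(r)$ with $\sem{e_r}=\sem{[r]}$.
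We use induction on nesting.
Kleene's theorem for words gives a rational expression over $\Lambda(r)$ for the label sequences of the paths from $r$ to $\top$.
In it, replace each label $s\parallel s'$ by $e_s\parallel e_{s'}$ and each label $s^\dagger$ by $e_s^\dagger$.
The result has depth at most $d(r)$, and it denotes $\sem{[r]}$ by Lemmas~\ref{lem:closure} and~\ref{lem:denot}.
\end{proof}

\section{Bounding the automata}\label{sec:bounds}

We now count segments, and show that no PA can do essentially better.

\subsection{Without parallel star}

\begin{theorem}\label{thm:zero}
Let $e$ have depth zero and size $n$.
One can construct
\begin{enumerate}
\item a fork-acyclic PA with $2^{O(n)}$ states that accepts $\sem e$;
\item a functional fork-acyclic PA with $2^{2^{O(n)}}$ states that accepts $\sem e$;
\item an expression $g$ of depth zero and size $2^{2^{O(n)}}$ with $\bsem g=\sem e$.
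\end{enumerate}
Over alphabets of size $O(n)$, all three bounds are optimal up to the constant in the exponent.
\end{theorem}
\begin{proof}
Take the RA of Lemma~\ref{lem:thompson}.
Define weights by $w(1)=w(a)=1$, $w(r\parallel s)=w(r)+w(s)$ and $w(r)=|T(r)|+\sum_{\ell\in\Lambda(r)}w(\ell)$.
Each component is named at most once, so $w(r_e)=O(n)$.
We claim that
\[|S^{10}(x)|,\ |S^{01}(x)|\le4^{w(x)}\qquad\text{and}\qquad|S^{11}(x)|\le16^{w(x)}.\]
For labels this follows at once by induction.
For a state $r$, put $m=|T(r)|$ and $v=w(r)-m$.
A sum of numbers that are at least two is at most their product.
Hence $\mathsf L^1$ and $\mathsf R^1$ have at most $4^v$ members, and $\bigcup_\ell S^{11}(\ell)$ has at most $16^v$.
So $|S^{10}(r)|$ and $|S^{01}(r)|$ are at most $(1+m^2)4^v\le4^{m+v}$, and $|S^{11}(r)|\le(2+m^2)16^v\le16^{m+v}$.
This proves the claim.
Thus $A_\infty(r_e)$ has $2^{O(n)}$ states, and it accepts $\sem e$.

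Remove each transition whose target has an empty language, or that forks into a state accepting no non-empty pomset.
No language changes.
Keep only the states that can be reached from $[r_e]$, as targets or as forked states.
Rank each state by the largest width of a pomset it accepts, or by zero if there is none.
The rank of $[r_e]$ is at most $n$.
The rank does not increase along a transition, and a forked state has strictly smaller rank because its sibling can contribute an event.
This proves (1), and (2) follows by Lemma~\ref{lem:subset}.

For (3), let this PA have $M$ states.
We follow~\cite[Section~5]{K17} and construct expressions $g_q$ with $\bsem{g_q}=L_A(q)\setminus\{1\}$, by induction on rank.
Label the edge from $p$ to $p'$ with the sum of its letters and of the terms $g_r\parallel g_s$ for its forks.
The usual elimination of states then describes the non-empty paths from $q$ to an accepting state, at the cost of a factor $2^{O(M)}$ in size.
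If $\sigma_k$ bounds the size at rank at most $k$, then $\sigma_k\le2^{O(M)}(n+\sigma_{k-1})$, where $\sigma_{-1}=0$.
Hence $\sigma_n\le2^{O(Mn)}$.
Add a summand $1$ if $1\in\sem e$.

The lower bounds already hold for words, on which a PA acts as a finite automaton.
Let $\Gamma$ be the sum of the letters $\#,a_1,b_1,\dots,a_n,b_n$, and consider
\[e=\Gamma^*\cdot\#\cdot\bigl(\#\Gamma^*\parallel(a_1\bar a_1+b_1\bar b_1)\parallel\dots\parallel(a_n\bar a_n+b_n\bar b_n)\bigr).\]
A \emph{block} is a word in $\{a_1,b_1\}\cdots\{a_n,b_n\}$.
For blocks $u_1,\dots,u_m,u$, the word $\#u_1\cdots\#u_m\#\bar u$ lies in $\sem e$ if and only if $u$ is one of the $u_h$.
Indeed, the $\#$ in front of the parenthesis cannot match the last $\#$, and the block that follows it must be read by the $n$ short threads.
So the $2^{2^n}$ sets of blocks are pairwise distinguishable.
A functional PA therefore needs at least $2^{2^n}-1$ states, and any PA needs at least $2^n$.

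For (3), take $e=(a_1b_1)^*\parallel\dots\parallel(a_nb_n)^*$.
The words of $\sem e$ form the interleaving of the languages $(a_hb_h)^*$.
Every rational expression for this language has size $2^{2^{\Omega(n)}}$, by Gruber and Holzer~\cite{GH}.
But the words of $\bsem g$ have a rational expression no larger than $g$: working from the leaves up, replace $f\parallel f'$ by $f+f'$, $f$, $f'$ or $0$, according to whether both operands, only $f'$, only $f$, or neither accept $1$.
\end{proof}

\subsection{With parallel star}

Since finite PAs no longer suffice, we measure how fast they must grow.

\begin{definition}
Let $\stc_e(N)$ be the least number of states in a PA that accepts a language agreeing with $\sem e$ on all pomsets with at most $N$ events.
Put $\lambda_2(N)=N$ and $\lambda_{d+1}(N)=\log\lambda_d(N)$.
A function $s$ has \emph{level $0$} if it is bounded, \emph{level $1$} if it is bounded by a polynomial, and \emph{level $d\ge2$} if $\log s(N)=O(N/\lambda_d(N)^\varepsilon)$ for some $\varepsilon>0$.
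\end{definition}

Each level is contained in the next, and is closed under sums and products.
Forming multisets raises the level by at most one.

\begin{lemma}\label{lem:multiset}
Consider a set of objects with positive integer sizes, of which at most $s(k)\ge1$ have size at most $k$.
Let $m(N)$ be the number of multisets of objects with total size at most $N$.
If $s$ has level $d$, then $m$ has level $d+1$.
\end{lemma}
\begin{proof}
If $d=0$, there is a finite number $c$ of objects, and $m(N)\le(N+1)^c$.

Otherwise choose an integer $1\le K\le N$.
The objects of size at most $K$ in a multiset are described by $s(K)$ multiplicities between $0$ and $N$.
List the other objects in any order.
The partial sums of their sizes form a subset of $\{1,\dots,N\}$ with at most $N/K$ members, and there are at most $(3K)^{N/K}$ such subsets.
Once the sizes are known, an object of size $k$ can be chosen in at most $s(k)$ ways.
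Hence
\[\log m(N)\le s(K)\log(N+1)+\frac NK\log(3K)+N\sup_{k>K}\frac{\log s(k)}k.\]
If $d=1$, choose $c\ge1$ with $s(k)\le k^c$ for all $k\ge2$, and take $K=\lceil N^{1/(2c)}\rceil$.
All three terms are then $O(N^{1-1/(4c)})$.

If $d\ge2$, we may assume $\varepsilon<1$.
Take $K=\lfloor\frac12\log N\rfloor$.
For large $N$ we have $s(K)\le2^K\le\sqrt N$.
The second term is $O(N\log\log N/\log N)$, and the third is $O(N/\lambda_d(K)^\varepsilon)$.
Since $\lambda_d(K)=\Theta(\lambda_{d+1}(N))$, all three terms are $O(N/\lambda_{d+1}(N)^\varepsilon)$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $e$ has depth $d$, then the number of states of $A_N(r_e)$, and hence $\stc_e(N)$, has level $d$.
\end{theorem}
\begin{proof}
Let $s_x(N)$ count the members of $S^{11}(x)$ with at most $N$ atoms.
We show by induction on nesting that $s_x$ has level $d(x)$.
This is clear for $1$ and for letters.
Next, $s_{r\parallel r'}\le s_r\,s_{r'}$, and
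\[s_r\le|\mathsf M|\Bigl(1+\sum_{\ell\in\Lambda(r)}s_\ell\Bigr)^2+\sum_{\ell\in\Lambda(r)}s_\ell.\]
Finally, a member of $S^{11}(r^\dagger)$ is described by one bit and a multiset of non-empty members of $S^{11}(r)$, so Lemma~\ref{lem:multiset} applies.
The bound on $\stc_e$ follows from Theorem~\ref{thm:correct}.
\end{proof}

For the lower bound, we force the automaton to remember a tree.
Fix $k\ge1$, and over the alphabet $\{u,v,a,b\}$ define
\[e_0=\sum_{c=1}^ku\,a^c\,b^c\,v,\qquad e_{d+1}=u\cdot e_d^\dagger\cdot v.\]
A \emph{tree} of height $0$ is a number $c\in\{1,\dots,k\}$.
A tree of height $d+1$ is a non-empty finite multiset of trees of height $d$.
Each tree has an \emph{opening} and a \emph{closing} pomset.
These are $O(c)=ua^c$ and $C(c)=b^cv$ at height zero, and for $t=\mset{t_1,\dots,t_m}$ they are
\[O(t)=u\cdot(O(t_1)\parallel\dots\parallel O(t_m)),\qquad C(t)=(C(t_1)\parallel\dots\parallel C(t_m))\cdot v.\]
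The \emph{size} of $t$ is $|O(t)|=|C(t)|$.

\begin{lemma}\label{lem:trees}
For trees $t$ and $t'$ of height $d$, we have $O(t)\,C(t')\in\sem{e_d}$ if and only if $t=t'$.
\end{lemma}
\begin{proof}
This is clear for $d=0$.
Let $t=\mset{t_1,\dots,t_m}$ and $t'=\mset{t'_1,\dots,t'_{m'}}$ have height $d+1$.
Then $O(t)\,C(t')\in\sem{e_{d+1}}$ if and only if
\[P=(O(t_1)\parallel\dots\parallel O(t_m))\cdot(C(t'_1)\parallel\dots\parallel C(t'_{m'}))\]
can be divided into parts that lie in $\sem{e_d}$.
If $t=t'$, the parts $O(t_h)\,C(t_h)$ will do, by induction.

Conversely, suppose we have such a division.
In a member of $\sem{e_d}$, every $a$-event lies above at least $d+1$ events labelled $u$.
In $P$, an $a$-event of $O(t_h)$ lies above exactly $d+1$ such events, one of which is the least event of $O(t_h)$.
All of these must then belong to the part of that $a$-event.
Every $u$-event of $O(t_h)$ lies below an $a$-event of $O(t_h)$, so the whole of $O(t_h)$ lies in one part.
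Symmetrically, so does each $C(t'_h)$.

Each part has a least event labelled $u$ and a greatest event labelled $v$.
It therefore consists of exactly one $O(t_h)$ followed by exactly one $C(t'_{h'})$.
By induction, $t_h=t'_{h'}$.
The parts thus match $t$ with $t'$ bijectively.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $k\ge1$ we have $\stc_{e_1}(N)=\Omega(N^k)$, and for every $d\ge2$,
\[\log\stc_{e_d}(N)=\Omega\bigl(N/\lambda_d(N)^{1/k}\bigr).\]
Since $e_d$ has depth $d$, Theorem~\ref{thm:upper} is optimal at every depth.
\end{theorem}
\begin{proof}
Let $n_d(N)$ count the trees of height $d$ and size at most $N$.
Take a PA that is correct for $e_d$ on pomsets with at most $2N$ events.
For each such tree $t$, Lemma~\ref{lem:cut} gives a state at the cut in $O(t)\,C(t)$.
If $t$ and $t'$ gave the same state, then $O(t)\,C(t')$ would be accepted, so $t=t'$ by Lemma~\ref{lem:trees}.
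Hence $\stc_{e_d}(2N)\ge n_d(N)$, and it remains to count trees.

A tree of height one is given by $k$ multiplicities, so $n_1(N)=\Omega(N^k)$.
For the next height, choose $j=\lfloor(N-1)/K\rfloor$ distinct subtrees of size at most $K$.
If $1\le j\le n_d(K)$, this gives
\[n_{d+1}(N)\ge\binom{n_d(K)}j\ge\bigl(n_d(K)/j\bigr)^j.\]
Below, $D$ is a sufficiently large constant and $N$ is large.

For $d=1$, take $K=\lceil DN^{1/(k+1)}\rceil$.
Then $n_1(K)\ge2j$, so $\log n_2(N)\ge j=\Omega(N^{k/(k+1)})$.
This implies the claim at depth two.

For $d\ge2$, take $K=\lceil D\log N\cdot\lambda_{d+1}(N)^{1/k}\rceil$.
We claim that $n_d(K)\ge N^2$.
If $d=2$, this follows from the bound just proved, as $K^{k/(k+1)}\ge D^{k/(k+1)}\log N$.
If $d\ge3$, it follows from the induction hypothesis, as $\lambda_d(K)\le2\lambda_{d+1}(N)$.
Therefore $\log n_{d+1}(N)\ge j\log N=\Omega(N/\lambda_{d+1}(N)^{1/k})$.
\end{proof}

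The step from depth one to depth two also shows up in running time, independently of any automaton model.

\begin{corollary}\label{cor:member}
For fixed $e$, whether a pomset with $N$ events lies in $\sem e$ can be decided in time $2^{o(N)}$, and in polynomial time if $e$ has depth at most one.
For some $e$ of depth two, the problem is NP-complete.
\end{corollary}
\begin{proof}
Fix a binary decomposition tree of the input.
Working from the leaves up, compute for each node $U$ the set of states $X$ of $A_N(r_e)$ with $U\in\sem X$.
By Lemmas~\ref{lem:sound}, \ref{lem:trim} and~\ref{lem:split}, these sets are determined by the relations $\spl\odot$.
The time bounds follow from Lemma~\ref{lem:compute} and Theorem~\ref{thm:upper}.

Membership is in NP, since one can guess how the events are divided at each operator.
For hardness we use numerical matching with target sums, which is NP-complete with numbers in unary~\cite[problem SP17]{GJ}.
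It asks, given positive integers $x_h,y_h,z_h$ for $1\le h\le m$, whether there are permutations $\pi$ and $\sigma$ with $x_{\pi(h)}+y_{\sigma(h)}=z_h$ for all $h$.
Write $a^{(x)}$ for $x$ parallel copies of $a$, and let
\[e=\Bigl(\bigl(u(ab)^\dagger\parallel u'(ab)^\dagger\bigr)\,v\Bigr)^\dagger,\qquad
U=\Bigl(\mathop{\big\Vert}_h\bigl(u\,a^{(x_h)}\parallel u'a^{(y_h)}\bigr)\Bigr)\cdot\Bigl(\mathop{\big\Vert}_h b^{(z_h)}v\Bigr).\]
In $U$, each $a$ lies above just one event labelled $u$ or $u'$, and each $b$ lies below just one $v$.
So every part in a division of $U$ according to the outer star must have the form $(u\,a^{(x)}\parallel u'a^{(y)})\,b^{(z)}v$, made of three whole components.
Such a part matches the body of the star exactly when $x+y=z$.
Hence $U\in\sem e$ if and only if the instance has a solution.
\end{proof}

\section{The free model}\label{sec:free}

As in~\cite{LS}, the axioms of CKA are those of Kleene Algebra~\cite{Koz} for $(+,\cdot,*,0,1)$, those of commutative Kleene Algebra for $(+,\parallel,\dagger,0,1)$, and the exchange law.
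We write $\vdash e\le f$ if $e+f=f$ follows from them.
The axioms are sound for $\sem-$~\cite{LS}.
Closed languages would form the free CKA if the axioms were also complete.

\begin{theorem}\label{thm:free}
There is an expression $f$ of depth one, over six letters, with the following properties, where $c$ ranges over rational expressions.
\begin{enumerate}
\item No decidable set contains every $c$ with $\vdash c\le f$ and only those $c$ with $\sem c\subseteq\sem f$.
\item The set of $c$ with $\sem c\subseteq\sem f$ is not recursively enumerable.
\end{enumerate}
Hence the equational theory of CKA is undecidable, the closed languages $\sem e$ do not form the free CKA, and their equations have no recursively enumerable axiomatisation.
\end{theorem}
\begin{proof}
For $k=1,2$, the letters $\mathsf i_k,\mathsf d_k,\mathsf z_k$ stand for incrementing, decrementing and testing for zero the $k$-th counter.
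Call a word \emph{faulty} if it is $w\mathsf z_k$, where $w$ has more letters $\mathsf i_k$ than $\mathsf d_k$, or $w\mathsf d_k$, where $w$ has equally many.
Let $\Delta$ be the sum of all six letters, and let $h_k$ be the sum of $\mathsf i_k\parallel\mathsf d_k$ and the four letters other than $\mathsf i_k$ and $\mathsf d_k$.
Define
\[g=\sum_{k=1,2}\Bigl(\bigl(\mathsf i_k\parallel(\mathsf i_k+h_k)^\dagger\bigr)\cdot\mathsf z_k+h_k^\dagger\cdot\mathsf d_k\Bigr),\qquad f=g\cdot\Delta^*.\]
The words in $\sem g$ are exactly the faulty ones, so the words in $\sem f$ are those with a faulty prefix.
Moreover, $\vdash w\le g$ for each faulty $w$.
Indeed, the exchange law gives $xy\le x\parallel y$, so a word is provably below the parallel composition of its letters.
These letters can be regrouped and then absorbed using $1+x\parallel x^\dagger\le x^\dagger$.

A two-counter machine $\mathcal M$ is a finite graph with a start vertex and two vertices $\mathit{yes}$ and $\mathit{no}$ that have no outgoing edges.
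Every other vertex has either one outgoing edge labelled $\mathsf i_k$, or two labelled $\mathsf z_k$ and $\mathsf d_k$.
Starting with both counters at zero, $\mathcal M$ has a unique run.
Such machines simulate Turing machines~\cite{Min}.
So the machines that reach $\mathit{yes}$ are recursively inseparable from those that reach $\mathit{no}$, and the machines that never reach $\mathit{no}$ are not recursively enumerable.

Let $c_{\mathcal M}$ be a rational expression for the label sequences of all paths from the start to $\mathit{no}$.
The run has no faulty prefix.
A path that leaves the run does so by taking the wrong branch of a test, and its prefix up to and including that edge is faulty.
Therefore $\sem{c_{\mathcal M}}\subseteq\sem f$ if and only if $\mathcal M$ does not reach $\mathit{no}$.
This proves (2).

If $\mathcal M$ reaches $\mathit{yes}$, its run is finite and can be left in only finitely many ways.
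So there are faulty words $w_1,\dots,w_m$ such that every word of $c_{\mathcal M}$ begins with one of them.
Kleene Algebra is complete for word languages~\cite{Koz}, whence
\[\vdash c_{\mathcal M}\le(w_1+\dots+w_m)\cdot\Delta^*\le g\cdot\Delta^*=f.\]
A decidable set as in (1) would thus separate the machines that reach $\mathit{yes}$ from those that reach $\mathit{no}$.

For the final claims, apply (1) to the set of $c$ with $\vdash c\le f$, and note that the consequences of a recursively enumerable set of axioms are recursively enumerable.
\end{proof}

\section{Discussion}\label{sec:discussion}

Automata for series-parallel pomsets go back to the branching automata of Lodaya and Weil~\cite{LW}, which Bedon~\cite{Bed} compared with pomset automata.
The Kleene theorems of~\cite{K17,K19,K21} all concern $\bsem-$, and so does the recent preprint~\cite{Wang}.
Our replicating edges play the role of the recursive states in the well-nested automata of~\cite{K19}.
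What is new is the way they are run.
In~\cite{K19} a forked thread may also read the empty pomset, so that finite PAs accept the context-free pomset languages.
This does not restore a finite-state theorem for CKA.
The words of a context-free pomset language form a context-free language, whereas $\sem{(abc)^\dagger}$ meets $a^*b^*c^*$ in $\{a^nb^nc^n:n\ge0\}$.

That $\sem e$ is accepted by a finite PA at depth zero is due to Kapp\'e, Brunet, Silva and Zanasi~\cite{K18}; the underlying closure theorem was proved independently by Laurence and Struth~\cite{LS}.
The idea of pairing a sequential with a parallel splitting relation is taken from~\cite{K18}.
There it is used to build a closed expression, one parallel composition at a time.
We instead keep one family of states that is stable under both splittings, which is what permits counting and the parallel star.
We know of no earlier bounds on the size of either the automaton or the closed expression.
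Brunet, Pous and Struth~\cite{BPS} decide inclusion at depth zero using Petri nets, without constructing a PA.
The lower bounds in Theorem~\ref{thm:zero} come from the theory of interleaving on words, where doubly exponential gaps are due to Gelade~\cite{Gel} and to Gruber and Holzer~\cite{GH}.

The words in $\sem e$ are those of $e$ read as an expression with shuffle and iterated shuffle.
J\k{e}drzejowicz and Szepietowski~\cite{JS} gave automata for these word languages and showed that each of them is in P.
Corollary~\ref{cor:member} shows that, unless P equals NP, this extends to pomsets only up to depth one.
The measure $\stc_e$ adapts the automaticity of Shallit and Breitbart~\cite{SB}.
The proof of Theorem~\ref{thm:lower} uses nothing about PAs except Lemma~\ref{lem:cut}.
So at depth two it also rules out any acceptor that carries only a finite control and a fixed number of polynomially bounded counters across a sequential cut.

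Iwama~\cite{Iwa} showed that universality is undecidable for expressions with iterated shuffle.
Undecidability of $\sem e=\sem f$, and with it incompleteness, can also be derived from his result, although we have not seen this consequence recorded.
Undecidability of \emph{provability} needs a further argument.
We borrow the use of inseparability from work on Kleene Algebra with commutativity conditions~\cite{Kuz,AZG}.
Closed languages do characterise the \emph{continuous} models, by the general theory of Mulder, Pous and Wagemaker~\cite{MPW}.
Theorem~\ref{thm:free} shows that the finitary axioms are strictly weaker.

\section{Further work}\label{sec:further}

Our bounds describe the worst case at each depth.
They do not classify individual expressions, and we do not know whether one can decide if a given $\sem e$ is accepted by a finite PA.

The lower bounds in Theorem~\ref{thm:lower} use four letters, but those in Theorem~\ref{thm:zero} use alphabets that grow with the expression.
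We have not determined the exact cost of eliminating the exchange law over a fixed alphabet.

Finally, Theorem~\ref{thm:free} produces a valid but unprovable inequation only by diagonalisation.
A short example, with a concrete algebra that refutes it, would show more clearly what the axioms miss.

\end{document}
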